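\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbf P}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\II}{\mathcal I}
\newcommand{\CC}{\mathfrak C}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\les}{\lesssim}
\newcommand{\cj}{\overline}
\newcommand{\ft}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}

\begin{document}

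\title[Quasi-invariance beyond white noise]{Quasi-invariant Gaussian measures for the cubic fourth order nonlinear Schr\"odinger equation beyond white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_s$ be the Gaussian measure on the circle with Cameron--Martin space $H^s$. For $-\frac14<s<\frac12$, we prove that the renormalized cubic fourth order nonlinear Schr\"odinger equation has global solutions $\mu_s$-almost surely, and that $\mu_s$ is quasi-invariant under the resulting flow. Quasi-invariance was previously known for $s>\frac3{10}$ and for the white noise $s=0$. Our theorem closes the gap between these results and reaches measures rougher than white noise. The proof compares $\mu_s$ with a Gaussian measure that is white at low frequencies, and controls the corresponding energy outside an event whose probability is small enough to pay for the comparison.
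\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the transport of Gaussian measures by the cubic nonlinear Schr\"odinger equation with fourth order dispersion, at regularities where the mass is infinite.

Whether a transformation preserves the null sets of a Gaussian measure is a classical question in probability \cite{CM,Ra}. For Hamiltonian PDEs, Bourgain \cite{Bo} used invariant weighted Gaussian measures to construct global solutions. Tzvetkov \cite{Tz} then introduced a method for Gaussian measures that are unrelated to any conservation law. That method normally takes a global flow as its starting point. At the regularities considered here the flow has to be constructed as well, and there is in general no invariant measure to help.

\subsection{The equation}
The cubic fourth order equation $i\partial_tu=\partial_x^4u+|u|^2u$ on $\T=\R/2\pi\Z$ is globally well-posed in $L^2(\T)$ \cite{OTz}. Below $L^2(\T)$ it is ill-posed, in the sense that solutions fail to exist \cite{GO,OW}. One therefore studies the renormalized equation
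\begin{equation}\label{4NLS}
i\partial_tu=\partial_x^4u+\Big(|u|^2-2\fint_\T|u|^2dx\Big)u,\qquad u|_{t=0}=f,
\end{equation}
which is gauge equivalent to the original one in $L^2(\T)$. Oh and Wang \cite{OW} proved that \eqref{4NLS} is globally well-posed in $H^\sigma(\T)$ for $\sigma>-\frac13$; see also Kwak \cite{Kw}. The sign of the nonlinearity is irrelevant to our arguments.

Let $\G$ be the set of $\bar n=(n_1,n_2,n_3,n_4)\in\Z^4$ with $n_1-n_2+n_3=n_4$ and $n_1,n_3\ne n_4$. Put $\G(n)=\{\bar n\in\G:n_4=n\}$ and $n_*=\max_j|n_j|$. In terms of the Fourier coefficients $u_n$, the equation reads
\begin{equation}\label{F}
i\partial_tu_n=n^4u_n+\sum_{\G(n)}u_{n_1}\cj{u_{n_2}}u_{n_3}-|u_n|^2u_n.
\end{equation}
We call $u\in C(\R;H^\sigma)$ a \emph{solution} if, for all $n\in\Z$ and $\psi\in C_c^\infty(\R)$, the series $\sum_{\G(n)}\int\psi\,u_{n_1}\cj{u_{n_2}}u_{n_3}\,dt$ converges absolutely and \eqref{F} holds when tested against $\psi$.

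Let $\Phi_N(t)$ be the flow of the system obtained from \eqref{F} by keeping only the terms of the sum with $n_*\le N$. Its part with frequencies $|n|\le N$ is the usual Galerkin approximation.

\subsection{Quasi-invariance of $\mu_s$}
For $s\in\R$, let $\mu_s$ be the law of
\[
f(x)=\sum_{n\in\Z}\frac{g_n}{\jb n^s}e^{inx},\qquad \jb n=(1+n^2)^{1/2},
\]
where the $g_n$ are independent complex Gaussians with $\mathbb E|g_n|^2=2$. This measure is carried by $H^\sigma(\T)$ exactly when $\sigma<s-\frac12$. It is \emph{quasi-invariant} under a map if it is equivalent to its pushforward by that map.

Oh and Tzvetkov \cite{OTz} proved quasi-invariance for $s>\frac34$. Oh, Sosoe, and Tzvetkov \cite{OST} reached $s>\frac12$, which is optimal without renormalization, and asked what happens for \eqref{4NLS} when $0<s\le\frac12$. The best result so far is due to Oh and Seong \cite{OS}: $\mu_s$ is quasi-invariant under \eqref{4NLS} for $s>\frac3{10}$. Forlano and Tolomeo \cite{FT} treated general dispersion; for \eqref{4NLS}, their condition is $s>\frac12(\sqrt{13}-3)\approx0.303$.

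At the isolated value $s=0$, Oh, Tzvetkov, and Wang \cite{OTW} constructed global solutions and proved invariance of the white noise. (A recent preprint of Deya \cite{De} treats white noise for the integrable second order equation.) The range $0<s\le\frac3{10}$ is posed as a problem in \cite{OS}, and almost sure global existence for $0<s\le\frac16$ is left open in \cite{OTW}. We are not aware of any result for $s<0$.

\begin{theorem}\label{THM}
Let $-\frac14<s<\frac12$ and $\sigma<s-\frac12$.

\textup{(i)} For $\mu_s$-almost every $f$, the whole sequence $\Phi_N(\cdot)f$ converges in $C([-T,T];H^\sigma(\T))$ for every $T>0$. Its limit $\Phi(\cdot)f$ is a global solution of \eqref{4NLS}.

\textup{(ii)} For every $t\in\R$, the measure $\mu_s$ is quasi-invariant under $\Phi(t)$.

\textup{(iii)} For all $t,t'\in\R$, we have $\Phi(t+t')=\Phi(t)\circ\Phi(t')$ almost everywhere.
\end{theorem}

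Together with \cite{OS}, this shows that \emph{$\mu_s$ is quasi-invariant under \eqref{4NLS} for every $s>-\frac14$}. The questions of \cite{OST,OS} thus have a positive answer in their full range. The Sobolev regularity of the data goes down to $-\frac34+$, compared with $-\frac15+$ in \cite{OS}. For $s>0$, the flow $\Phi$ agrees with the earlier constructions; see Remark \ref{REM:smooth}.

Let us describe the proof. The arguments of \cite{OST,OS} bound a modified energy on balls of a Sobolev space, and they need a deterministic bound on the solutions. We work instead with a Gaussian measure $\nu_K$ that is a multiple of white noise at frequencies $|n|\le K$ and agrees with $\mu_s$ at frequencies $|n|\ge2K$. Passing from $\mu_s$ to $\nu_K$ costs a factor $e^{O(K)}$. In return, interactions among the low frequencies do not change the energy $Q$ of $\nu_K$. There are then three steps.

\begin{itemize}
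\item[(a)] As long as $Q$ has changed by at most $K$, the law of the solution is dominated by $e^{O(K)}\nu_K$.
\item[(b)] Outside an event of $\nu_K$-probability $\exp(-cK^{1+\eps})$, we may apply the Cauchy--Schwarz inequality to one summation in the nonlinearity at the price $K$, up to a small loss, whatever the number of terms. By (a), this remains true along the flow.
\item[(c)] Given (b), a deterministic argument shows that $Q$ changes by at most $K/2$, which closes the bootstrap. Here a single finite difference in time replaces the infinite iteration of normal form reductions.
\end{itemize}

This gives bounds on the truncated flows that are uniform in $N$, and a local theory turns them into convergence. When $s<0$, the resonant term shifts the $n$th time frequency by the unbounded amount $|f_n|^2$. The divisor bound alone then no longer controls the number of resonances, and we use the randomness of these shifts.

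Several ingredients come from earlier work. The use of truncated flows and a change of variables follows \cite{Tz,OTz,OST}. The globalization is Bourgain's argument \cite{Bo}, which Forlano and Tolomeo \cite{FT} adapted to quasi-invariant measures by a bootstrap on the densities. Weights that are constant at low frequencies come from the $I$-method \cite{CKSTT}. The splitting of indices behind (b) is a standard decoupling device \cite{PG}. The gauge depending on the initial data, and the use of the equation for $|u_n|^2-|f_n|^2$, go back to Takaoka and Tsutsumi \cite{TT}; see \cite{Kw,OW,OTW} for \eqref{4NLS}. Our local norms are of Fourier--Lebesgue type, as in \cite{GH}.

\begin{remark}
We do not claim that $-\frac14$ is the true threshold. It is the limit of both the energy estimate and the local theory given here. The series $\sum_{\G(0)}(\jb{n_1}\jb{n_2}\jb{n_3})^{-2s}(n_1^4-n_2^4+n_3^4)^{-2}$, which governs the variance of the first nonlinear Picard iterate, diverges for $s\le-1$. This suggests that $-1<s\le-\frac14$ is the range left to understand. We also do not claim uniqueness among all solutions in the above sense.
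\end{remark}

\subsection{Organization of the paper}
Section \ref{SEC:2} fixes notations. Section \ref{SEC:3} derives Theorem \ref{THM} from an approximation property (Proposition \ref{PROP:app}) and an energy estimate (Proposition \ref{PROP:en}). The energy estimate is proved in Section \ref{SEC:4} and the approximation property in Section \ref{SEC:5}.

\section{Notations}\label{SEC:2}

Fix $s,\sigma$ as in Theorem \ref{THM}, and fix $a,\eps>0$ such that
\begin{equation}\label{par}
a>-s,\qquad 4a+100\eps<1,\qquad 2s+6a+100\eps<1.
\end{equation}
It suffices to take $a$ slightly larger than $\max(-s,0)$ and $\eps$ small. We write
\[
w_n=\jb n^a,\qquad \|f\|_w=\sup_n|f_n|/w_n,\qquad M_L=L^{1+2a},\qquad s_+=\max(s,0).
\]
The projection onto $\{|n|\le L\}$ is $\PP_L$. The letters $K,L,H,\La$ denote dyadic numbers. We fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

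The phase $\phi(\bar n)=n_1^4-n_2^4+n_3^4-n_4^4$ factors on $\G$ as $(n_1-n_2)(n_1-n_4)\big(\sum_jn_j^2+2(n_1+n_3)^2\big)$; see \cite{OTz}. Hence
\begin{equation}\label{phase}
|\phi|\sim n_*^2\,|n_1-n_4|\,|n_3-n_4|.
\end{equation}
By the divisor bound, $\phi$ takes a given value $k$ at most $C_\theta|k|^\theta$ times on $\G(n)$, for any $\theta>0$.

\begin{lemma}\label{LEM:gap}
Fix $n_4$ and one other entry of $\bar n\in\G$.

\textup{(i)} If $n_1$ is fixed and $k=n_1-n_4$, then $\phi$ is monotone in $n_3$, with consecutive gaps $\gtrsim|k|(n_2^2+n_3^2)$. The same holds with $n_1$ and $n_3$ exchanged.

\textup{(ii)} If $n_2$ is fixed, $p=n_2+n_4$, and $d=n_1-n_3$, then $\phi=\frac18(d^4+6p^2d^2)+\mathrm{const}$. This is increasing in $|d|$, with consecutive gaps $\gtrsim1+n_1^2+n_3^2$.

In either case, among the $\bar n$ for which one of the two free entries has size $\gtrsim H$, only $O(1)$ have $\phi$ in a given interval of length $H^2$.
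\end{lemma}

\begin{proof}
In (i), $\phi=\mathrm{const}-4ky^3-k^3y$ with $y=n_3+k/2$. In (ii), $n_1=(p+d)/2$ and $n_3=(p-d)/2$. The claims follow from these formulas.
\end{proof}

\section{Proof of Theorem \ref{THM}}\label{SEC:3}

\subsection{Truncated dynamics}
Under $\Phi_N(t)$, the modes $|n|\le N$ solve a Hamiltonian ODE that conserves $\sum_{|n|\le N}|u_n|^2$. The other modes are $u_n(t)=e^{-it(n^4-|f_n|^2)}f_n$. Thus $\Phi_N(t)$ is a group of continuous maps of $H^\sigma$. Its convergence reduces to a bound at finitely many times.

\begin{proposition}\label{PROP:app}
There are $c_0\in(0,1)$ and a Borel function $D:H^\sigma\to[1,\infty]$, finite $\mu_s$-almost everywhere, with the following property. Let $T,R\ge1$, $k_0\in\N$, and $\delta=T/k_0$. Suppose that $TD(f)R^4\delta^\eps\le c_0$ and that
\begin{equation}\label{net}
\|\Phi_N(k\delta)f\|_w\le R\quad\text{for all integers }|k|\le k_0
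\end{equation}
holds for infinitely many $N$. Then the whole sequence $\Phi_N(\cdot)f$ converges in $C([-T,T];H^\sigma)$ to a solution of \eqref{4NLS} on $(-T,T)$.
\end{proposition}

\subsection{Reference Gaussian measures}
Set
\[
m_K(x)=\chi(x/K)K^{2s}+(1-\chi(x/K))\jb x^{2s},\qquad Q(f)=\frac12\sum_{|n|\le N}m_K(n)|f_n|^2.
\]
Let $\nu_K$ be the law of $\sum_ng_nm_K(n)^{-1/2}e^{inx}$. It differs from $\mu_s$ in finitely many modes, so the two measures are equivalent. For $|n|\le2K$, put $x_n=m_K(n)\jb n^{-2s}\sim(K/\jb n)^{2s}$. Since $2s<1$, the explicit Gaussian densities give
\begin{equation}\label{cost}
\int\Big|\log\frac{d\mu_s}{d\nu_K}\Big|\,d\mu_s\le\sum_{|n|\le2K}\big(|\log x_n|+x_n+1\big)\le C_1K.
\end{equation}

\subsection{Energy estimate}

\begin{proposition}\label{PROP:en}
Given $T\ge1$, there is $K_0$ such that, for all $K\ge K_0$ and $N\in\N$, there is a Borel function $\EE\ge0$ with
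\begin{equation}\label{Esmall}
\int\EE\,d\nu_K\le\exp\big(-\tfrac12K^{1+\eps}\big)
\end{equation}
and with the following property. Suppose that
\begin{equation}\label{data}
\|\PP_{2L}f\|_{\ell^2}^2\le\tfrac14M_L\quad\text{for all }L\ge K,
\end{equation}
and that $u(t)=\Phi_N(t)f$ satisfies $\int_0^{t_*}\EE(u(t))\,dt\le1$ for some $t_*\in(0,T]$. Then $|Q(u(t))-Q(f)|\le K/2$ for $0\le t\le t_*$.
\end{proposition}

\subsection{A change of variables and the evolution of the measure}
By Liouville's theorem, $\Phi_N(t)$ preserves Lebesgue measure on the modes $|n|\le N$. It rotates each remaining mode by an angle that depends only on the modulus of that mode, and so preserves its Gaussian law. Hence, for Borel $F\ge0$,
\begin{equation}\label{cov}
\int F(\Phi_N(t)f)\,e^{Q(f)-Q(\Phi_N(t)f)}\,d\nu_K(f)=\int F\,d\nu_K.
\end{equation}

\begin{lemma}\label{LEM:meas}
Given $T\ge1$ and $\eta>0$, there are $K$, $C_*$, and sets $\Sigma_N$ with $\mu_s(\Sigma_N)\ge1-\eta$ such that
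\begin{equation}\label{dom}
\mu_s\big(\Sigma_N\cap\Phi_N(t)^{-1}A\big)\le C_*\nu_K(A)
\end{equation}
for all $N\in\N$, all $|t|\le T$, and all Borel sets $A$.
\end{lemma}

\begin{proof}
Let $\Sigma^0$ be the set where \eqref{data} holds and $d\mu_s/d\nu_K\le e^{4C_1K/\eta}$. We have $\int\|\PP_{2L}f\|^2_{\ell^2}d\mu_s\les L^{1-2s}$. By this, \eqref{cost}, and Markov's inequality,
\[
\mu_s(\Sigma^0)\ge1-\eta/4-CK^{-2(a+s)}\ge1-\eta/2
\]
for large $K$.

Let $t_*(f)$ be the largest time in $[0,T]$ up to which $|Q(\Phi_N(t)f)-Q(f)|\le K$. By \eqref{cov},
\[
\iint_0^{t_*(f)}\EE(\Phi_N(t)f)\,dt\,d\nu_K(f)\le Te^K\int\EE\,d\nu_K.
\]
So the subset of $\Sigma^0$ where the inner integral exceeds $1$ has $\mu_s$-measure at most
\[
T\exp\big(4C_1K/\eta+K-\tfrac12K^{1+\eps}\big).
\]
This is less than $\eta/4$ for large $K$, independently of $N$. On the rest of $\Sigma^0$, Proposition \ref{PROP:en} and continuity force $t_*=T$. The symmetry $u_n(t)\mapsto\cj{u_n(-t)}$ gives the same conclusion for negative times.

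Let $\Sigma_N$ be the subset of $\Sigma^0$ where $|Q(\Phi_N(t)f)-Q(f)|\le K$ for all $|t|\le T$. Then $\mu_s(\Sigma_N)\ge1-\eta$, and \eqref{cov} with $F=\ind_A$ gives \eqref{dom} with $C_*=e^{4C_1K/\eta+K}$.
\end{proof}

\subsection{Conclusion of the proof}
Fix $T$ and $\eta$, and take $K,C_*,\Sigma_N$ from Lemma \ref{LEM:meas}.

\emph{Convergence.} Choose $D_0$ with $\mu_s(D>D_0)\le\eta$. For $R\ge1$, choose $k_0\les_{T,D_0}R^{4/\eps}$ with $TD_0R^4(T/k_0)^\eps\le c_0$. Since $a>-s$, we have $\nu_K(\|f\|_w>R)\le Ce^{-cR^2}$. By \eqref{dom}, the bound \eqref{net} fails with $\mu_s$-probability at most $\eta+CC_*(2k_0+1)e^{-cR^2}$. This is at most $2\eta$ for large $R$, uniformly in $N$.

Hence, with probability at least $1-3\eta$, we have $D(f)\le D_0$ and \eqref{net} holds for infinitely many $N$. As $\eta$ and $T$ are arbitrary, Proposition \ref{PROP:app} proves (i).

\emph{Absolute continuity.} For an open set $O\subset H^\sigma$ and $|t|\le T$, Fatou's lemma and \eqref{dom} give $\mu_s(\Phi(t)^{-1}O)\le\eta+C_*\nu_K(O)$. If $\mu_s(A)=0$, then $\nu_K(A)=0$, and outer regularity gives $\mu_s(\Phi(t)^{-1}A)\le\eta$. Thus $\Phi(t)_*\mu_s\ll\mu_s$.

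\emph{The group property.} Let $|t|,|t'|\le T$. By Egorov's theorem, there is a compact set $A$ with $\nu_K(A^c)\le\eta/C_*$ on which $\Phi_N(t)\to\Phi(t)$ uniformly. In particular, $\Phi(t)$ is continuous on $A$. By \eqref{dom}, with probability at least $1-2\eta$ we have $\Phi_N(t')f\in A$ for infinitely many $N$. Passing to the limit along these $N$ in $\Phi_N(t+t')f=\Phi_N(t)\Phi_N(t')f$ proves (iii).

Finally, suppose that $\mu_s(\Phi(t)^{-1}A)=0$. Absolute continuity for $\Phi(-t)$ and (iii) give $\mu_s(A)=\mu_s(\Phi(-t)^{-1}\Phi(t)^{-1}A)=0$. This proves (ii). \qed

\section{Proof of Proposition \ref{PROP:en}: the energy estimate}\label{SEC:4}

Implicit constants in this section depend only on $s,a,\eps,T$. All dyadic frequency scales are at least $K$. Put $v_n=e^{itn^4}u_n$ for $|n|\le N$, and $v_n=0$ otherwise. For a function $c$ on $\G$, let
\[
\NN_c(t)_n=\sum_{\G(n)}c(\bar n)e^{-it\phi}v_{n_1}\cj{v_{n_2}}v_{n_3}.
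\]
Then $\partial_tv_n=-i(\NN_c)_n+i|v_n|^2v_n$ with $c=\ind_{n_*\le N}$.

\subsection{Notations: cells and coefficients}
Let $\Z_K=\{|n|\le K\}$, and let $\Z_L=\{L/2<|n|\le L\}$ for $L>K$. A \emph{cell} is a nonempty set
\[
\BB=\{\bar n\in\G:\ n_*\le N,\ n_j\in\Z_{L_j}\text{ for each }j,\ \La\le|\phi|<2\La\}.
\]
Its \emph{height} is $H=\max_jL_j$. The two largest $L_j$ are comparable, $\La\les H^4$, and there are $O(\log^4H)$ cells of height $H$.

If $H\gg L_4$, then $\max(L_1,L_3)\sim H$. After exchanging $n_1$ and $n_3$ if necessary, \eqref{phase} gives
\begin{equation}\label{geo}
|n_1|\sim|n_1-n_4|\sim H,\quad |n_3-n_4|\sim\kappa:=\La/H^3,\quad 1\les\kappa\les H,\quad L_3\les\max(L_4,\kappa).
\end{equation}

On a cell, $\gamma=(1-e^{-i\phi/\La})^{-1}$ satisfies $|\gamma|\le2$. Our substitute for a normal form reduction is the following identity, valid when $t_2-t_1\ge1/\La$:
\begin{equation}\label{shift}
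\begin{split}
\int_{t_1}^{t_2}e^{-it\phi}G\,dt
&=\gamma\int_{t_1}^{t_1+1/\La}e^{-it\phi}G\,dt+(1-\gamma)\int_{t_2-1/\La}^{t_2}e^{-it\phi}G\,dt\\
&\quad+\gamma\int_{t_1+1/\La}^{t_2}e^{-it\phi}\big(G(t)-G(t-1/\La)\big)dt.
\end{split}
\end{equation}
It follows from a change of variables and $\gamma e^{-i\phi/\La}=\gamma-1$.

A \emph{weight} is either $m_K$, with base scale $L_0=K$, or one of the functions $L_0^{2s}\chi(\cdot/L_0)$ with $L_0\ge K$. Each weight $m$ is constant on $[-L_0,L_0]$ and satisfies
\begin{equation}\label{symb}
|m^{(j)}(x)|\les(L_0+|x|)^{2s-j},\qquad j=0,1,2.
\end{equation}
Put $\Psi_m=m(n_1)-m(n_2)+m(n_3)-m(n_4)$. It vanishes on cells with $H\le L_0$.

Let $\CC$ be the family of all coefficients
\[
\ind_\BB,\qquad\gamma\ind_\BB,\qquad\gamma\Psi_m\ind_\BB/\max_\BB|\Psi_m|,
\]
where $\BB$ is a cell and $m$ is a weight with $\Psi_m\not\equiv0$ on $\BB$. There are $O(\log^5H)$ of them at height $H$, and they do not depend on the solution.

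\subsection{The function $\EE$}
Let $c\in\CC$ have cell $\BB$. On $\BB$ we have $n_2\ne n_1,n_3$. Let $2^j$ and $2^{j'}$ be the exact powers of $2$ dividing $n_1-n_2$ and $n_3-n_2$. Split $\BB$ according to $j$, $j'$, and the parities of $\lfloor n_2/2^j\rfloor$ and $\lfloor n_2/2^{j'}\rfloor$. This gives $O(\log^2H)$ pieces $\BB'$.

Now $\lfloor n_1/2^j\rfloor$ and $\lfloor n_2/2^j\rfloor$ have opposite parities, and likewise for $n_3$ and $j'$. So on each piece, the set of values of $n_2$ is disjoint from the sets of values of $n_1$ and $n_3$. Write
\[
F_n(u)=\sum_{\BB'\cap\G(n)}c\,u_{n_1}\cj{u_{n_2}}u_{n_3}=\sum_{n_2}\cj{u_{n_2}}\,b_{n,n_2}(u),\qquad
V_n(u)=\sum_{n_2}\frac{2|b_{n,n_2}(u)|^2}{m_K(n_2)},
\]
and define
\[
\EE=\sum_{c\in\CC}\sum_{\BB'}\sum_n\big(|F_n|^2-KH^\eps V_n\big)_+.
\]

Under $\nu_K$, condition on the modes that do not occur as $n_2$ in $\BB'$. Then $F_n$ is a complex Gaussian of variance $V_n$, so $|F_n|^2$ is exponentially distributed with mean $V_n$. The corresponding summand thus has mean $e^{-KH^\eps}\int V_n\,d\nu_K$. Therefore $\int\EE\,d\nu_K\les\sum_{H\ge K}H^Ce^{-KH^\eps}$, which gives \eqref{Esmall} for large $K$.

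\subsection{Cubic estimates}
The rest of the proof is deterministic. Let $I=[0,t_0]$ with $t_0\le t_*$, and set
\[
\omega_L(h)=\big\|\PP_L\big(v(t)-v(t-h)\big)\big\|_{L^2([h,t_0];\ell^2)},
\]
with $\omega_L(h)=0$ if $h\ge t_0$. Until Subsection \ref{SUB:end}, we assume that for all $L\ge K$ and $h>0$,
\begin{equation}\label{boot}
\sup_{t\in I}\|\PP_Lv(t)\|_{\ell^2}^2\le M_L,\qquad
\omega_L(h)\le h(KL)^{1/2}\max(L,h^{-1/4})^{1+3a+4\eps}.
\end{equation}

\begin{lemma}\label{LEM:orth}
Consider products $G_\alpha(t)=\prod_i(\ind_Iv_{\alpha_i})(t-h_i)$ of two or three factors, some possibly conjugated. Here the shifts $h_i$ are fixed and $|\alpha_i|\le L_i\le H$. There are numbers $\beta_\alpha\ge0$ with $\sum_\alpha\beta_\alpha\les\prod_iM_{L_i}$ such that the following holds. If $|c_\alpha|\le2$, and every interval of length $H^2$ contains $\phi_\alpha$ for at most $Z$ indices $\alpha$ in a set $\mathcal S$, then
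\[
\Big\|\sum_{\alpha\in\mathcal S}c_\alpha e^{-it\phi_\alpha}G_\alpha\Big\|_{L^2(\R)}^2\les ZH^\eps\sum_{\alpha\in\mathcal S}\beta_\alpha.
\]
\end{lemma}

\begin{proof}
We first claim that $y=\ind_I\PP_Lv$ satisfies
\[
\|y-y(\cdot-h)\|^2_{L^2(\R;\ell^2)}\les hL^2M_L.
\]
For $h\ge L^{-2}$, this follows from the mass bound. For $h<L^{-2}$, the left side is at most $\omega_L(h)^2+2hM_L$. It then suffices to show $hKL\rho^{2+6a+8\eps}\les L^{3+2a}$, where $\rho=\max(L,h^{-1/4})$. If $\rho=L$, this follows from $hK\le L^{-1}$ and \eqref{par}. Otherwise $h=\rho^{-4}$, and the left side is at most $KL$.

By telescoping, $\sum_\alpha\|G_\alpha-G_\alpha(\cdot-h)\|_{L^2}^2\les hH^2\prod_iM_{L_i}$. Also $\sum_\alpha\|G_\alpha\|^2_{L^2}\les\prod_iM_{L_i}$. Plancherel's theorem with $h=1/\lambda$ gives
\[
\sum_\alpha\int_{\lambda\le|\tau|\le2\lambda}|\ft G_\alpha|^2d\tau\les H^2\lambda^{-1}\prod_iM_{L_i}.
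\]
Hence $\beta_\alpha=\int(1+|\tau|/H^2)^{1-\eps/3}|\ft G_\alpha|^2d\tau$ has the required sum. There are $O(H^3)$ indices, so
\[
\sup_\tau\sum_{\alpha\in\mathcal S}\big(1+|\tau+\phi_\alpha|/H^2\big)^{-1+\eps/3}\les ZH^\eps.
\]
We conclude by the Cauchy--Schwarz inequality on the Fourier side.
\end{proof}

\begin{lemma}\label{LEM:cubic}
Let $c\in\CC$, with cell parameters $L_1,\dots,L_4,\La$. Then
\begin{equation}\label{c1}
\|\NN_c\|^2_{L^2(I;\ell^2)}\les KH^{4\eps}M_{L_1}M_{L_2}M_{L_3}.
\end{equation}
If $L_4\le L\le\rho$ and $\La\les\rho^4$, then also
\begin{equation}\label{c2}
\|\NN_c\|^2_{L^2(I;\ell^2)}\les KL\rho^{2+6a+4\eps}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{c0}
\|\NN_c\|^2_{L^2(I;\ell^2)}\les KH^{4\eps}M_{L_1}M_{L_3}L_2^{2a}Z,\qquad Z=\min(L_2,L_4).
\end{equation}

\noindent$\bullet$ \textbf{Case 1:} $H'=\max(L_1,L_3)>K$.
We have $\int_I\EE(u(t))dt\le1$, and $1/m_K(n_2)\les L_2^{2a}$. The definition of $\EE$ therefore gives
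\[
\|\NN_c\|^2_{L^2(I;\ell^2)}\les\log^2H\,\Big(1+KH^\eps L_2^{2a}\sum_{\BB'}\sum_{n,n_2}\|b_{n,n_2}(u(t))\|^2_{L^2(I)}\Big).
\]
Here $|b_{n,n_2}(u(t))|=|\sum c\,e^{-it\phi}v_{n_1}v_{n_3}|$, where the sum has $n_4=n$ and $n_2$ fixed. By Lemma \ref{LEM:gap}, each interval of length $H'^2$ contains $O(1)$ of its phases. Apply Lemma \ref{LEM:orth} with $H'$ in place of $H$. Each pair $(n_1,n_3)$ occurs $O(Z)$ times in the cell, and \eqref{c0} follows. In this case, $Z$ may be replaced by any upper bound for the number of these occurrences.

\smallskip\noindent$\bullet$ \textbf{Case 2:} $L_1=L_3=K$.
Now $L_2\sim L_4\sim H$. Fix $n_4$ and an interval of length $H^2$. We claim that $O(K\log K)$ elements of the cell have $\phi$ in this interval.

If $H\ge8K$, then $|n_2|\gtrsim H$, and Lemma \ref{LEM:gap} gives $O(1)$ elements for each $n_1$. If $H<8K$, fix $p=n_1+n_3$. For $p\ne0$, Lemma \ref{LEM:gap}(ii) confines $d^2$ to an interval of length $O(K^2/p^2)$, which leaves $O(K/|p|)$ values of $d$. For $p=0$ there are $O(K)$ values. Summing over $|p|\le2K$ proves the claim. Lemma \ref{LEM:orth} with three factors, summed over $n_4$, now gives \eqref{c0}.

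\smallskip
The bound \eqref{c0} implies \eqref{c1}, and it implies \eqref{c2} when $H\les\rho$. If $H\gg\rho$, we are in Case 1, and \eqref{geo} holds with $\kappa\les\rho^4/H^3\les\rho$. We may then take $Z\les\min(L,\kappa)$. The resulting bound is
\[
KH^{1+4a+4\eps}\max(L,\kappa)^{1+2a}\min(L,\kappa)\les KL\rho^{2a}\kappa H^{1+4a+4\eps}\les KL\rho^{4+2a}H^{4a-2+4\eps}.
\]
Since $H\ge\rho$, this gives \eqref{c2}.
\end{proof}

\subsection{Improved regularity in time}

\begin{lemma}\label{LEM:mod}
With $\rho=\max(L,h^{-1/4})$, we have $\omega_L(h)\les h(KL)^{1/2}\rho^{1+3a+3\eps}$.
\end{lemma}

\begin{proof}
Write $v(t)-v(t-h)=\int_{t-h}^t\partial_tv$. The resonant term contributes $O(hM_L^{3/2})$, which is acceptable. Split the rest into cells with $L_4\le L$, and let $C_0$ be a large constant.

By \eqref{geo}, the cells with $\La\le C_0\rho^4$ have $H\les\rho^{4/3}$. So there are $O(\log^5\rho)$ of them. By \eqref{c2}, each contributes $O(h(KL)^{1/2}\rho^{1+3a+2\eps})$.

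On a cell with $\La>C_0\rho^4$, we have $1/\La\le h$ and $H\gg\rho$. Thus \eqref{geo} holds, and we may apply \eqref{shift} on $[t-h,t]$. By \eqref{c2} with $\La^{1/4}$ in place of $\rho$, the two boundary terms contribute $O(\La^{-1}(KL)^{1/2}\La^{(1+3a+2\eps)/4})$. There are $O(\log^4\La)$ such cells for each $\La$, and $\rho^{-4}\le h$. The total is therefore acceptable.

It remains to estimate $\int_{t-h+1/\La}^tE(t')\,dt'$, where
\[
E_n=\sum_{\BB\cap\G(n)}\gamma e^{-it\phi}\Big(v_{n_1}\cj{v_{n_2}}v_{n_3}(t)-v_{n_1}\cj{v_{n_2}}v_{n_3}(t-1/\La)\Big).
\]
Telescope this into three terms. In each term, one factor is $e=v-v(\cdot-1/\La)$ and the other two are $v$ or $v(\cdot-1/\La)$.

Put $L'=\max(L,\kappa)\les\La^{1/4}$. Multiply the $L^2_t\ell^2$-norm of the factor $e$ by the $L^\infty_t\ell^2$-norms of the other two factors, each restricted to its frequency range. By \eqref{boot}, if $e$ is the first or second factor, this product is
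\[
\les\La^{-1}K^{1/2}H^{2+4a+4\eps}L'^{1/2+a}=K^{1/2}H^{4a-1+4\eps}\kappa^{-1}L'^{1/2+a}=:S.
\]
If $e$ is the third factor, the product is $\les\La^{-1}(KL')^{1/2}\La^{(1+3a+4\eps)/4}H^{1+2a}$. This is again $O(S)$, because
\begin{equation}\label{elem}
(H^3\kappa)^{(1+3a)/4}\les H^{1+2a}\kappa^a\qquad\text{whenever }0<\kappa\les H.
\end{equation}

\noindent$\bullet$ \textbf{Case 1:} $\kappa\le\rho$.
For any sequences $x,y,z$,
\[
\sum_{\BB\cap\G(n)}|x_{n_1}y_{n_2}z_{n_3}|\le\|x\|_{\ell^2}\|y\|_{\ell^2}\sum_{|n_3-n|\les\kappa}|z_{n_3}|.
\]
The last sum has norm $\les(\kappa\min(\kappa,L))^{1/2}\|z\|_{\ell^2}$ in $\ell^2(|n|\le L)$. Hence
\[
\|E\|_{L^2_t\ell^2}\les(\kappa\min(\kappa,L))^{1/2}S\les(KL)^{1/2}\rho^aH^{4a-1+4\eps}.
\]
By \eqref{par}, these cells contribute $O(h(KL)^{1/2}\rho^a)$ in total.

\smallskip\noindent$\bullet$ \textbf{Case 2:} $\kappa>\rho$.
Fix $n$, and apply the Cauchy--Schwarz inequality in time and in the frequency of $e$. One of the two other frequencies has size $\gtrsim H$, since $|n_1|\sim H$ and $|n_2-n_3|=|n_1-n_4|\sim H$. Lemmas \ref{LEM:gap} and \ref{LEM:orth} thus give $\|E_n\|_{L^1_t}\les H^\eps S$.

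Apply Young's inequality in $t$ and sum the squares over $|n|\le L$. Since $h^{-1/2}\le\rho^2$, the cell contributes
\[
\les h^{1/2}L^{1/2}H^\eps S\le h\rho^2(KL)^{1/2}H^{4a-1+5\eps}\kappa^{a-1/2}.
\]
The sum over cells with $H\gg\rho$ and $\kappa>\rho$ is $O(h(KL)^{1/2}\rho^{5a+1/2+6\eps})$. This is acceptable because $2a+3\eps\le\frac12$.
\end{proof}

\subsection{Almost conservation}

\begin{lemma}\label{LEM:flux}
For a weight $m$ with base scale $L_0$ and for $t\in I$,
\[
\Big|\sum_nm(n)\big(|v_n(t)|^2-|v_n(0)|^2\big)\Big|\les KL_0^{2s+6a-1+7\eps}.
\]
\end{lemma}

\begin{proof}
By symmetrization, the left side equals
\[
\frac12\Big|\im\int_0^t\sum_{\G,\ n_*\le N}\Psi_m\,e^{-it'\phi}v_{n_1}\cj{v_{n_2}}v_{n_3}\cj{v_{n_4}}\,dt'\Big|.
\]
By \eqref{par}, it suffices to bound the contribution of each cell of height $H>L_0$ by $O(KH^{2s+6a-1+6\eps})$. On such a cell, $n_*>H/2$ and $H^2\les\La\les H^4$. Let $A\ge B$ be the two smallest of the $L_j$, and put $W=\max(B^{2s},H^{2s})$.

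\smallskip\noindent\emph{The multiplier.} We claim that
\begin{equation}\label{Psi}
\Psi_*:=\max_\BB|\Psi_m|\les\frac{W\La}{\La+H^3A}.
\end{equation}
By \eqref{symb}, $|\Psi_m|\les W$. It remains to show $|\Psi_m|\les W\La/(H^3A)$. Assume by symmetry that $k=|n_3-n_4|\le k'=|n_1-n_4|$.

If $k'\le H/16$, all the $n_j$ lie in an interval on which $|x|\sim H$. The double mean value theorem gives $|\Psi_m|\les kk'H^{2s-2}\les W\La/H^4$.

If $k'>H/16$, then $\La\sim H^3k$, and we may assume $k<A/4$. The pairs $(n_1,n_2)$ and $(n_3,n_4)$ both have difference $\pm k$, and each contains an entry with $L_j\ge A$. On the segment joining either pair, $A\les L_0+|x|\les H$, so that $|m'|\les W/A$. Hence $|\Psi_m|\les Wk/A$, and \eqref{Psi} follows.

\smallskip\noindent\emph{The terms produced by \eqref{shift}.} Set
\begin{gather*}
\Pi=\prod_jM_{L_j}^{1/2}\sim H^{1+2a}(AB)^{1/2+a},\\
U=H^{1+2a}+\La^{(1+3a)/4}B^{-a},\qquad r=\La^{-1}K^{1/2}H^{4\eps}U.
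\end{gather*}
Then $H\le U\les H^{1+3a}$, and \eqref{boot} gives $\omega_{L_j}(1/\La)\les rM_{L_j}^{1/2}$ for each $j$. By \eqref{phase}, $\min(|n_1-n_4|,|n_3-n_4|)\les\La^{1/2}/H$ on the cell. Fixing this difference and using the Cauchy--Schwarz inequality twice, we get
\begin{equation}\label{quad}
\sum_\BB\prod_{j=1}^4|x^{(j)}_{n_j}|\les\La^{1/2}H^{-1}\prod_{j=1}^4\|x^{(j)}\|_{\ell^2}.
\end{equation}

Apply \eqref{shift} on $[0,t]$. By \eqref{quad}, the boundary terms are $\les\Psi_*\Pi\La^{-1/2}H^{-1}\les\Psi_*\Pi r$. The same bound covers the whole integral if $t<1/\La$.

Next, put $e=v-v(\cdot-1/\La)$. Telescoping twice, we write the difference of the quartic products as ten terms. Four have one factor $e$ and three \emph{unshifted} factors $v$. Six have two factors $e$ and two possibly shifted factors $v$. By \eqref{quad}, the latter six contribute
\[
\les\Psi_*\Pi r^2\La^{1/2}H^{-1}\les\Psi_*\Pi rK^{1/2}H^{3a+4\eps-1}\le\Psi_*\Pi rK^{1/2}.
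\]

For the first four, note that cyclic permutations of $\bar n$ map cells to cells and preserve $(\phi,\Psi_m)$ up to a common sign. After a complex conjugation if necessary, we can thus move $e$ to the fourth position. The term becomes $\pm\Psi_*\int\sum_n(\NN_c)_n\cj{e_n}\,dt'$ with $c\in\CC$. By \eqref{c1}, it is $O(\Psi_*\Pi rK^{1/2}H^{2\eps})$.

\smallskip\noindent\emph{Summary.} By \eqref{Psi}, and by \eqref{elem} with $\kappa=A$, the cell contributes at most a constant times
\[
KH^{6\eps}\frac{W\Pi U}{\La+H^3A}\les KH^{6\eps}W\Pi\frac{H^{1+2a}(A/B)^a}{H^3A}\sim KH^{4a-1+6\eps}\,WA^{2a}(B/A)^{1/2}.
\]
If $s\ge0$, then $WA^{2a}\le H^{2s+2a}$. If $-\frac14<s<0$, then $W(B/A)^{1/2}\le A^{2s}$, and $A^{2s+2a}\le H^{2s+2a}$. In both cases we obtain $O(KH^{2s+6a-1+6\eps})$.
\end{proof}

\subsection{Closing the bootstrap}\label{SUB:end}
Let $\Theta(t_0)$ be the supremum, over $L$ and $h$, of the ratios of the left to the right sides in \eqref{boot}. Since $v$ is a $C^1$ curve in a finite-dimensional space, $\Theta$ is continuous. By \eqref{data}, $\Theta(0)\le\frac14$.

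Suppose that $\Theta(t_0)\le1$. By Lemma \ref{LEM:mod}, the ratios involving $\omega_L$ are $O(K^{-\eps})$. By Lemma \ref{LEM:flux} with $m=L^{2s}\chi(\cdot/L)$, and since $K\le L$,
\[
\|\PP_Lv(t)\|^2_{\ell^2}\le\tfrac14M_L+CKL^{6a-1+7\eps}\le\big(\tfrac14+CL^{4a-1+7\eps}\big)M_L.
\]
Thus $\Theta(t_0)\le\frac12$ for large $K$, and by continuity \eqref{boot} holds with $t_0=t_*$. Lemma \ref{LEM:flux} with $m=m_K$ and \eqref{par} now give
\[
|Q(u(t))-Q(f)|\le CK^{2s+6a+7\eps}\le K/2
\]
for large $K$. \qed

\section{Proof of Proposition \ref{PROP:app}: the approximation property}\label{SEC:5}

Given $f$ and $u=\Phi_N(\cdot)f$, put
\begin{gather*}
z_n=e^{it(n^4-|f_n|^2)}u_n,\qquad J_n=|z_n|^2-|f_n|^2,\\
\Omega=\phi-|f_{n_1}|^2+|f_{n_2}|^2-|f_{n_3}|^2+|f_{n_4}|^2.
\end{gather*}
With $\NN^N_n(z)=\sum_{\G(n),\,n_*\le N}e^{-it\Omega}z_{n_1}\cj{z_{n_2}}z_{n_3}$, the truncated equation becomes
\begin{equation}\label{sys}
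\partial_tz_n=-i\NN_n^N(z)+iJ_nz_n,\qquad\partial_tJ_n=2\im\big(\NN_n^N(z)\cj{z_n}\big).
\end{equation}

\subsection{Arithmetic lemma}
Let $D(f)$ be the least $D\in[1,\infty]$ such that, for all $n\in\Z$ and $\tau\in\R$,
\begin{align}
\sum_{\G(n)}n_*^\eps\,w_{n_1}w_{n_2}w_{n_3}w_n\jb\Omega^{-3/4+\eps}&\le D\jb n^{-2s_+},\label{S1}\\
\sum_{\G(n)}n_*^\eps\,\frac{w_{n_1}w_{n_2}w_{n_3}}{w_n}\jb{\tau-\Omega}^{-3/4}&\le D\jb\tau^{1/4-\eps}.\label{S2}
\end{align}
This function of $f$ is lower semicontinuous, hence Borel.

\begin{lemma}\label{LEM:D}
$D(f)<\infty$ for $\mu_s$-almost every $f$.
\end{lemma}

\begin{proof}
Put $a_0=\max(-s,0)$ and $\theta=\eps/4$. Almost surely, $|f_n|^2\les_f\jb n^{2a_0+\theta}\le\jb n$. In particular, $\jb\Omega\sim_f|\phi|$.

\smallskip\noindent\emph{Step 1: counting with two entries fixed.}
Fix $n_4$ and one other entry. The perturbation $\Omega-\phi$ changes the gaps in Lemma \ref{LEM:gap} by $O_f(1+Y)$, where $Y$ is the larger modulus of the free entries. So the gap estimates hold for $\Omega$ outside an interval of $O_f(1)$ values of the parameter. Consequently,
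\begin{equation}\label{n1}
\#\{\bar n:|\Omega-\tau|\le1\}\les_f1.
\end{equation}
If the fixed entry is $n_1$ or $n_3$, at distance $k$ from $n_4$, then $j$ consecutive gaps add up to $\gtrsim kj^3$. In that case, for $\lambda\ge1$,
\begin{equation}\label{n2}
\#\{\bar n:|\Omega-\tau|\le\lambda\}\les_f(1+\lambda/k)^{1/3}.
\end{equation}

\smallskip\noindent\emph{Step 2: counting with one entry fixed.}
We claim that almost surely, for all $n,H,\tau$,
\begin{equation}\label{n3}
P:=\#\{\bar n\in\G(n):H/2<n_*\le H,\ |\Omega-\tau|\le1\}\les_fH^\eps.
\end{equation}
We may assume that $H$ is large, $|n|\le H$, and $\tau$ is an integer with $|\tau|\les H^4$. The quadruples counted by $P$ lie in the deterministic set
\[
\mathcal S=\{\bar n\in\G(n):H/2<n_*\le H,\ |\phi-\tau|\le H^{2a_0+2\theta}\}.
\]
By the divisor bound, $\#\mathcal S\les H^{2a_0+3\theta}$. This proves \eqref{n3} when $s\ge0$.

Let $s<0$. To each $\bar n\in\mathcal S$, assign as its \emph{pivot} an entry $n'\ne n$ of largest modulus. Then $|n'|\gtrsim H$, and $|f_{n'}|^2$ enters $\Omega$ with a nonzero integer coefficient. The density of $|f_{n'}|^2$ is $O(H^{-2a_0})$.

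Fix $\ell=\lceil6/\theta\rceil$. Let $X$ count the ordered $\ell$-tuples in $\mathcal S$ such that every member satisfies $|\Omega-\tau|\le1$ and no pivot is an entry of an earlier member. Integrating out the pivots from the last to the first gives $\mathbb EX\les H^{3\theta\ell}$. There are $O(H^5)$ pairs $(n,\tau)$. By the Borel--Cantelli lemma, almost surely $X\le H^{3\theta\ell+6}$ for all large $H$ and all such pairs.

By \eqref{n1}, each integer other than $n$ is an entry of only $O_f(1)$ of the quadruples counted by $P$. Choosing the members one at a time therefore shows $X\ge(P-C_f\ell)_+^\ell$. This proves \eqref{n3}.

\smallskip\noindent\emph{Step 3: the sums.}
By \eqref{phase}, the terms of \eqref{S1} with $n_*\sim H$ add up to $O_f(H^{4a-1+5\eps})$. Since $H\gtrsim\jb n$, \eqref{par} gives \eqref{S1}.

The terms of \eqref{S2} with $|\tau-\Omega|\ge|\Omega|/2$ are controlled by \eqref{S1}. Group the others dyadically by $n_*\sim H$ and $\min(|n_1-n|,|n_3-n|)\sim\kappa$. In each nonempty group,
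\[
(H\kappa)^2\les|\phi|\les_f\jb\tau,\qquad w_{n_1}w_{n_2}w_{n_3}/w_n\les H^{2a}\kappa^a.
\]
By \eqref{n3} and \eqref{n2}, the number of terms in the group with $|\Omega-\tau|\le\lambda$ is
\[
\les_f\min\big(H^\eps\lambda,\ \kappa(1+\lambda/\kappa)^{1/3}\big).
\]
Use the first bound for dyadic $\lambda\le\kappa$ and the second for $\lambda>\kappa$. This gives $\sum\jb{\tau-\Omega}^{-3/4}\les_fH^\eps\kappa^{1/4}$ over the group. The group thus contributes
\[
\les_fH^{2a+2\eps}\kappa^{a+1/4}\le(H\kappa)^{1/2-3\eps}.
\]
Summing over $H\kappa\les_f\jb\tau^{1/2}$ proves \eqref{S2}.
\end{proof}

\subsection{Multilinear estimates}
For functions of time, define
\[
\|G\|_{\mathcal Y}=\|\ft G\|_{L^1}+\|\jb\tau^{3/4}\ft G\|_{L^\infty},\qquad\|z\|_{\mathcal X}=\sup_n\|z_n\|_{\mathcal Y}/w_n.
\]
The space $\mathcal Y$ is an algebra, is stable under conjugation, and embeds in $L^\infty$.

For $0<\delta\le1$, let $\II F(t)=\chi(t/\delta)\int_0^tF$. The Fourier transform of $\chi(t/\delta)(e^{it\tau'}-1)/\tau'$ at $\tau$ is
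\[
O\Big(\frac{\delta\jb{\delta\tau}^{-3}+\delta\jb{\delta(\tau-\tau')}^{-3}}{\delta^{-1}+|\tau'|}\Big).
\]
Since $\jb\tau\les(\delta^{-1}+|\tau'|)\jb{\delta(\tau-\tau')}$, it follows that
\begin{equation}\label{duh}
\|\II F\|_{\mathcal Y}\les\int\frac{|\ft F(\tau)|}{\delta^{-1}+|\tau|}\,d\tau+\sup_\tau\frac{|\ft F(\tau)|}{(\delta^{-1}+|\tau|)^{1/4}}.
\end{equation}
The first term alone controls $\|\II F\|_{L^\infty}$.

For $F=e^{-it\Omega}G$, we have $|\ft F(\tau)|\le\|G\|_{\mathcal Y}\jb{\tau+\Omega}^{-3/4}$. The first term in \eqref{duh} is then $O(\delta^\eps\jb\Omega^{-3/4+\eps}\|G\|_{\mathcal Y})$. In the second term, we use $(\delta^{-1}+|\tau|)^{-1/4}\le\delta^\eps\jb\tau^{-1/4+\eps}$. With $D=D(f)$, the bounds \eqref{S1} and \eqref{S2} now give
\begin{equation}\label{multi}
\|\II\NN^N(z)\|_{\mathcal X}\les\delta^\eps D\|z\|_{\mathcal X}^3,\qquad
\big\|\II[\NN^N_n(z)\cj{z_n}]\big\|_{L^\infty}\les\delta^\eps D\jb n^{-2s_+}\|z\|_{\mathcal X}^4.
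\end{equation}
The corresponding multilinear bounds hold for different inputs. Thanks to the factor $n_*^\eps$, they gain $\min(N,N')^{-\eps}$ when $\NN^N$ is replaced by $\NN^N-\NN^{N'}$.

Finally, $\II F$ depends only on the restriction of $F$ to $[-2\delta,2\delta]$. Applying \eqref{duh} to this restriction gives $\|\II F\|_{\mathcal Y}\les\delta\|F\|_{L^\infty}$. Hence
\begin{equation}\label{res}
\|\II[Jz]\|_{\mathcal X}\les\delta\sup_n\|J_n\|_{L^\infty}\|z\|_{\mathcal X}.
\end{equation}
All these estimates persist after a translation in time, which only inserts unimodular constants in the sums.

\subsection{Convergence of the truncated flows}
Consider \eqref{sys} with data $(\zeta,j)$ at some time, which we translate to $0$. Suppose that
\begin{equation}\label{small}
\|\zeta\|_w\le2R,\qquad\delta\|j\|_{\ell^\infty}\le c_1,\qquad\delta^\eps DR^4\le c_1,
\end{equation}
where $c_1$ is a small constant. By \eqref{multi} and \eqref{res}, the map
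\[
z\longmapsto\chi(t)\zeta+\II\big[-i\NN^N(z)+iJ(z)z\big],\qquad J_n(z)=j_n+2\im\II\big[\NN_n^N(z)\cj{z_n}\big],
\]
is a contraction on a ball of radius $CR$ in $\mathcal X$, uniformly in $N$. By uniqueness for ODEs, its fixed point is the solution of \eqref{sys} on $[-\delta,\delta]$. It satisfies
\begin{equation}\label{Jinc}
\|J_n-j_n\|_{L^\infty}\le C\delta^\eps DR^4\jb n^{-2s_+}.
\end{equation}
For two truncations $N,N'$ and two sets of data satisfying \eqref{small}, the same estimates give
\begin{equation}\label{stab}
\|z-z'\|_{\mathcal X}+\sup_n\|J_n-J_n'\|_{L^\infty}\les_R\|\zeta-\zeta'\|_w+\|j-j'\|_{\ell^\infty}+\min(N,N')^{-\eps}.
\end{equation}

Now assume the hypotheses of Proposition \ref{PROP:app}, and let $(z^N,J^N)$ correspond to $\Phi_N(\cdot)f$. We show by induction on $|k|\le k_0$ that $(z^N,J^N)(k\delta)$ converges as $N\to\infty$ in the norms $\|\cdot\|_w$ and $\ell^\infty$, and that for large $N$,
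\[
|J_n^N(k\delta)|\le C|k|\delta^\eps DR^4\jb n^{-2s_+}.
\]
This is clear for $k=0$.

Suppose that it holds for $k$. Since \eqref{net} holds for infinitely many $N$, the limit of $z^N(k\delta)$ has norm at most $R$. Thus $\|z^N(k\delta)\|_w\le2R$ for \emph{all} large $N$. Moreover,
\[
\delta\|J^N(k\delta)\|_{\ell^\infty}\le CT\delta^\eps DR^4\le Cc_0\le c_1/2
\]
if $c_0$ is small. So \eqref{small} holds at time $k\delta$, and \eqref{Jinc} and \eqref{stab} complete the induction step.

Each mode of $\Phi_N(\cdot)f$ therefore converges uniformly on $[-T,T]$. For large $N$, the bound on $J^N$ gives
\[
|(\Phi_N(t)f)_n|^2\le|f_n|^2+C_{\delta}\jb n^{-2s},\qquad|t|\le T.
\]
Since $f\in H^\sigma$ and $\sigma<s-\frac12$, dominated convergence yields convergence in $C([-T,T];H^\sigma)$.

It remains to pass to the limit in the equation. By a partition of unity, we may take a test function $\psi$ supported in $(k\delta-\delta,k\delta+\delta)$. For $u=\Phi_N(\cdot)f$ and $\bar n\in\G(n)$, the algebra property of $\mathcal Y$ gives
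\[
\Big|\int\psi\,u_{n_1}\cj{u_{n_2}}u_{n_3}\,dt\Big|\les_{\psi,n,f}R^3w_{n_1}w_{n_2}w_{n_3}\jb\Omega^{-3/4},
\]
uniformly in large $N$. By \eqref{S1}, the right side is summable over $\G(n)$. Dominated convergence shows that the limit is a solution of \eqref{4NLS}. \qed

\begin{remark}\label{REM:smooth}
Let $s>0$, so that $f_n\to0$ almost surely. Keep the gauge and the phase $\Omega$ associated with $f$, but start the truncated flow from $\PP_Mf$. The system \eqref{sys} is unchanged, and its initial data tend to $(f,0)$ in the norms of \eqref{stab} as $M\to\infty$. The induction above then shows that $\Phi_N(\cdot)\PP_Mf\to\Phi(\cdot)f$ as $\min(N,M)\to\infty$, uniformly on $[-T,T]$ in $\|\cdot\|_w$.

Letting $N\to\infty$ first, we see that $\Phi(\cdot)f$ is the limit of the classical solutions of \eqref{4NLS} with data $\PP_Mf$. It therefore agrees with any construction by approximation with these smooth solutions. In particular, for $s>\frac16$ it is the deterministic flow of \cite{OW}.
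\end{remark}

\end{document}
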